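\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\calL}{\mathscr L}
\newcommand{\II}{\mathscr I}
\newcommand{\OO}{\mathscr O}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Sharp path regularity for equations driven by Liouville fBm]
{Sharp path regularity for stochastic evolution equations driven by Liouville fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate a $C_0$-semigroup $S$ on a Banach space $E$, and let $U$ solve
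$$dU(t)=AU(t)\,dt+B\,dW_H^\beta(t),\qquad U(0)=0,$$
where $W_H^\beta$ is a cylindrical Liouville or classical fractional Brownian motion with Hurst parameter $0<\beta<1$. For analytic $S$ we give necessary and sufficient conditions for the paths of $U$ to be continuous, to be H\"older continuous, or to lie in a Besov--Orlicz space. No assumption is made on the geometry of $E$, and $B$ may be unbounded.

Continuity is also characterised for arbitrary $S$. If $B$ is bounded and $\beta>\frac12$, a mild solution is continuous whenever it exists. For every $\beta\le\frac12$, Brownian noise included, this fails already in Hilbert space.

For second-order parabolic SPDEs with spatially white noise we obtain the exact range of space-time regularity in the $L^p$-scale.
\end{abstract}

\maketitle

\section{Introduction}

The study of SPDEs with additive fractional noise rests on the regularity of the linear problem
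\begin{equation}\label{sACP}
dU(t)=AU(t)\,dt+B\,dW_H^\beta(t),\quad t\in[0,1],\qquad U(0)=0.
\end{equation}
Here $A$ generates a $C_0$-semigroup $S$ on a Banach space $E$, and $W_H^\beta$ is an $H$-cylindrical fractional Brownian motion (fBm) with Hurst parameter $0<\beta<1$. Brze\'zniak, van Neerven and Salopek \cite[Theorem 5.5]{BNS} treated Liouville fBm. They proved that if $S$ is analytic and $B$ is $\gamma$-radonifying, then
\begin{equation}\label{eq:BNS}
U\in L^p(\Omega;C^\alpha([0,1];E_\theta))\quad\text{whenever }\alpha,\theta\ge0,\ \alpha+\theta<\beta,\ p<\infty,
\end{equation}
where $E_\theta$ is the fractional domain space of exponent $\theta$.

Our aim is to replace this sufficient condition by a characterisation. Put $\ell(r)=\sqrt{\log(e/r)}$. Theorem \ref{thm:main} shows that for every analytic semigroup, every $0<\alpha<1$ and every $\theta\ge0$,
\begin{equation}\label{eq:intro}
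\E\|U\|_{C^\alpha([0,1];E_\theta)}\eqsim\sup_{0<r\le1}r^{\beta-\alpha}
\Big(\|S(r)B\|_{\gamma(H,E_\theta)}+\ell(r)\|S(r)B\|_{\calL(H,E_\theta)}\Big).
\end{equation}
The operator $B$ need not map into $E$. The first term on the right, taken alone, characterises membership of the Besov--Orlicz space $B^\alpha_{\Phi,\infty}(0,1;E_\theta)$, where $\Phi(x)=e^{x^2}-1$. Under the hypotheses of \eqref{eq:BNS} this gives regularity on the critical line $\alpha+\theta=\beta$, $\alpha>0$, with the optimal modulus of continuity $h^\alpha\ell(h)$. The case $\alpha=0$ has a criterion of a different form, given in Theorem \ref{thm:zero}.

We also determine when the solution is continuous without analyticity (Theorem \ref{thm:cont}). For bounded $B$ this leads to a threshold: existence of a mild solution implies its continuity, for all semigroups, if and only if $\beta>\frac12$ (Theorem \ref{thm:threshold}). The counterexamples for $\beta\le\frac12$ are in Hilbert space.

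For second-order parabolic equations on bounded domains in $\R^d$, with noise which is white in space, and $E=L^p$ with $2\le p<\infty$, we find that $U\in C^\alpha([0,1];E_\theta)$ if and only if $\alpha+\theta\le\beta-\frac d4$ and $\theta<\beta-\frac d4$. So here the critical H\"older exponent is attained with no logarithmic loss.

\medskip
The closest earlier work is the following. Sufficient conditions for continuity and H\"older continuity, for more general fractional noises, are due to \v Coupek, Maslowski and Ondrej\'at \cite{CMO1,CMO2}. Ondrej\'at and Veraar \cite{OV}, building on \cite{HV}, proved $B^{1/2}_{\Phi,\infty}$-regularity for Brownian noise and analytic semigroups on $2$-smooth spaces. Upper bounds with sharp logarithmic moduli for stochastic integrals are in \cite{CW}. The papers \cite{CW,OV} allow random integrands, which we do not. We know of no earlier two-sided estimate like \eqref{eq:intro}.

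Theorem \ref{thm:cont} is a non-stationary counterpart of Fernique's theorem on vector-valued stationary Gaussian processes, and its proof adapts the chaining argument in \cite[Chapter 3]{Tal}. For diagonal equations on $\ell^2$ with Brownian noise, continuity was studied in \cite{IMMTZ} and characterised in \cite{Fer}. The discontinuous examples there have unbounded $B$. As far as we know, the case of bounded $B$ was undecided even for Brownian noise in Hilbert space; see the discussion in \cite{AN}. Veraar and van Winden \cite{VW} recently used semigroups built on a conditional basis to construct unbounded stochastic convolutions. We also use a conditional basis. Their integrands are necessarily random, whereas our coefficient $B$ is constant and our solution is Gaussian.

\section{Stochastic integration}

All spaces are real and separable, $H$ is a Hilbert space and $E$ is a Banach space. We write $\gamma(H,E)$ for the space of $\gamma$-radonifying operators, $\|R\|_\gamma$ for its norm, and $\|R\|$ for the operator norm. By scaling, nothing is lost in working on $[0,1]$. The constants implied by $\lesssim$ and $\eqsim$ never depend on the noise coefficients $B$ and $R$. Functions of time are extended by zero to the negative axis, and
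$$\Delta_hf(t):=f(t)-f(t-h).$$

\subsection{The space of integrands}
Let $\HH$ be the completion of the $H$-valued step functions on $\R$ for the norm
$$\|f\|_\HH^2=\frac1{2\pi}\int_\R|\xi|^{1-2\beta}\|\hat f(\xi)\|^2\,d\xi .$$
Translations and reflections are isometries of $\HH$, and $\|\one_{(a,b)}\otimes h\|_\HH=c_\beta(b-a)^\beta\|h\|$. Since $|\xi|^{1-2\beta}$ is an $A_2$ weight, the Hilbert transform is bounded on the corresponding weighted $L^2$-space. Therefore
\begin{equation}\label{eq:restr}
\|\one_If\|_\HH\lesssim\|f\|_\HH\quad\text{uniformly over all intervals }I .
\end{equation}
For $f\in C^1([a,b];H)$ we have $\one_{(a,b)}f=\one_{(a,b)}f(b)-\int_a^b\one_{(a,r)}f'(r)\,dr$, and hence
\begin{equation}\label{eq:C1}
\|\one_{(a,b)}f\|_\HH\lesssim(b-a)^\beta\|f(b)\|+\int_a^b(r-a)^\beta\|f'(r)\|\,dr .
\end{equation}

A \emph{classical} cylindrical fBm is an $\HH$-isonormal process. The cylindrical \emph{Liouville} fBm of \cite{BNS} can be realised as $W_H^\beta(f)=W_H(I_{1-}^{\beta-1/2}f)$. Here $W_H$ is $L^2(0,1;H)$-isonormal and $I_{1-}^{a}$ is the right fractional integral of order $a$, which is a fractional derivative if $a<0$. Thus
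\begin{equation}\label{eq:kappa}
W_H^\beta(\one_{(0,t)}\otimes h)=W_H(\kappa(t-\cdot)\otimes h),\qquad
\kappa(t)=\frac{t^{\beta-1/2}}{\Gamma(\beta+\frac12)}\one_{\{t>0\}} .
\end{equation}

\begin{lemma}\label{lem:equiv}
For all $0<\beta<1$ and all step functions $f$ supported in $[0,1]$ we have $\|W_H^\beta(f)\|_{L^2(\Omega)}\eqsim\|f\|_\HH$.
\end{lemma}

\begin{proof}
Let $T:\HH\to L^2(\R;H)$ be the unitary Fourier multiplier with symbol $(-i\xi)^{1/2-\beta}$. Both $T$ and $T^{-1}$ are right fractional integrals or derivatives, so they preserve the property of vanishing on a half-line $(c,\infty)$. The function $g=Tf$ vanishes on $(1,\infty)$ and equals $I_{1-}^{\beta-1/2}f$ on $(0,1)$. Approximating by test functions and using \eqref{eq:restr}, we get $\one_{(0,\infty)}T^{-1}(\one_{(-\infty,0)}g)=0$. Hence $f=\one_{(0,\infty)}T^{-1}(\one_{(0,1)}g)$, and
$\|\one_{(0,1)}g\|_2\le\|f\|_\HH\lesssim\|\one_{(0,1)}g\|_2$.
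\end{proof}

For $\beta<\frac12$ this is \cite[Proposition 4.1]{BNS}. For $\beta>\frac12$ it shows that the two spaces distinguished in \cite[Remark 4.3]{BNS} in fact coincide.

\subsection{Gaussian estimates}
We use Sudakov's minoration and the following standard facts; see \cite{Bog,Tal}.

\smallskip\noindent
(G1) Let $Y_1,Y_2$ be centred Gaussian variables in a Banach space $F$ and let $q:F\to[0,\infty]$ be a Borel seminorm. If $\E\lb Y_1,x^*\rb^2\le\E\lb Y_2,x^*\rb^2$ for all $x^*$ in a weak$^*$-dense subspace of $F^*$, then $\E q(Y_1)\le\E q(Y_2)$. Moreover, either $q(Y_1)=\infty$ almost surely, or $(\E q(Y_1)^p)^{1/p}\lesssim\sqrt p\,\E q(Y_1)<\infty$ for all $p\ge1$.

\smallskip\noindent
(G2) Call a function of $W_H$ \emph{$L$-Lipschitz} if shifting $W_H$ by $g\in L^2(0,1;H)$ changes it by at most $L\|g\|_2$. If $\xi_k\ge0$ is $L_k$-Lipschitz for $k\ge1$, then Gaussian concentration and a union bound give
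$$\E\sup_k\xi_k\lesssim\sup_k\E\xi_k+\sup_kL_k\sqrt{\log(k+1)} .$$

\smallskip\noindent
(G3) (Majorising measure theorem.) If $(Y_t)_{t\in T}$ is a countable centred Gaussian family and $d(s,t)=\|Y_s-Y_t\|_{L^2(\Omega)}$, then
$$\E\sup_{t\in T}Y_t\eqsim\inf\sup_{t\in T}\sum_{n\ge0}2^{n/2}d(t,T_n).$$
The infimum is over all $T_n\subseteq T$ with $\#T_0=1$ and $\#T_n\le2^{2^n}$.

\subsection{Increments of vector-valued fBm}
For $R\in\gamma(H,E)$ let $Z_R$ be the continuous version of $t\mapsto\int_0^tR\,dW_H^\beta$. Let $X$ denote either $L^\infty(0,1;E)$ or the Orlicz space $L^\Phi(0,1;E)$ with its Luxemburg norm, where $\Phi(x)=e^{x^2}-1$. For $0<r\le2$ put
$$N_{L^\Phi}(R,r)=r^\beta\|R\|_\gamma,\qquad
N_{L^\infty}(R,r)=r^\beta\big(\|R\|_\gamma+\ell(r)\|R\|\big).$$
The next lemma is a variant of Chevet's inequality when $X=L^\infty$, and of estimates in \cite{HV} when $X=L^\Phi$.

\begin{lemma}\label{lem:incr}
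Let $R\in\gamma(H,E)$.
\begin{enumerate}
\item For $0<r\le2$, the variable $\|\Delta_rZ_R\|_X$ has mean $\lesssim N_X(R,r)$ and Lipschitz constant $\lesssim N_X(R,r)/\ell(r)$.
\item For $0<r\le\frac14$ and $2r\le t\le1$,
$$\E\|\Delta_r^2Z_R(t)\|\gtrsim r^\beta\|R\|_\gamma,\qquad
\E\|\one_{[2r,1]}\Delta_r^2Z_R\|_X\gtrsim N_X(R,r).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be centred Gaussian with covariance $RR^*$. For a scalar step function $f$, the variable $\int fR\,dW_H^\beta$ has the law of $c\Gamma$ with $c\eqsim\|f\|_\HH$.

(1) By \eqref{eq:kappa}, a shift by $g$ with $\|g\|_2\le1$ changes $\Delta_rZ_R$ by $Rf$, where $f=(\Delta_r\kappa)*g$. Put $\delta=\min\{\frac12,1-\beta\}$. Splitting the integrals at $2r$ gives $\|\Delta_r\kappa\|_{L^2(0,1)}\le Cr^\beta$ and $\|\Delta_r\kappa\|_{L^1(0,1)}\le Cr^{\beta+\delta}$. Hence $\|f\|_\infty\le Cr^\beta$ and $\|f\|_2\le Cr^{\beta+\delta}$ on $(0,1)$. Take $\mu=Lr^\beta/\ell(r)$. Since $\Phi(x)\le x^2e^{x^2}$,
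$$\int_0^1\Phi(\|f(t)\|/\mu)\,dt\le(C/L)^2\ell(r)^2r^{2\delta}(e/r)^{C^2/L^2}\le1$$
if the constant $L$ is large. This proves both Lipschitz bounds.

By (G1), $\E\Phi(\|\Delta_rZ_R(t)\|/\mu)\le1$ if $\mu$ is a large multiple of $r^\beta\|R\|_\gamma$. The inequality $\|u\|_{L^\Phi}\le\mu(1+\int_0^1\Phi(\|u\|/\mu))$ then bounds the mean for $X=L^\Phi$. For $X=L^\infty$, decomposition into dyadic intervals gives
$$\|\Delta_rZ_R\|_\infty\le2\sum_{n\ge0,\ 2^{-n}\le r}\ \max_{1\le j\le2^n}\|\Delta_{2^{-n}}Z_R(j2^{-n})\| .$$
By (G2) the $n$-th maximum has mean $\lesssim2^{-n\beta}(\|R\|_\gamma+\sqrt{n+1}\,\|R\|)$. Now sum over $n$.

(2) The increment $\Delta_r^2Z_R(t)$ corresponds to $f=\one_{(t-r,t)}-\one_{(t-2r,t-r)}$, and $\|f\|_\HH\gtrsim r^\beta$ by \eqref{eq:restr}. This gives the first estimate. Integrating it over $t$ gives the lower bound $r^\beta\|R\|_\gamma$ in the second, since $X\subseteq L^1$. Next choose a unit vector $x^*$ with $\|R^*x^*\|\ge\frac12\|R\|$. By \eqref{eq:restr}, the variables $\lb\Delta_r^2Z_R(2jr),x^*\rb$, $1\le j\le\frac1{2r}$, have mutual distances $\gtrsim r^\beta\|R\|$. Sudakov's minoration supplies the remaining term $r^\beta\ell(r)\|R\|$ for $X=L^\infty$.
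\end{proof}

\section{Continuity of mild solutions}\label{sec:cont}

Let $A$ generate a $C_0$-semigroup $S$ on $E$. Fix a large $\lambda$ and let $E_{-m}$ be the completion of $E$ for the norm $\|(\lambda-A)^{-m}x\|$. Our only standing assumption is that
\begin{equation}\label{eq:B}
B\in\gamma(H,E_{-m})\quad\text{for some integer }m\ge0 .
\end{equation}

\begin{remark}
Suppose $B\in\calL(H,E)$ and \eqref{sACP} has a mild solution in the sense of \cite{BNS}, that is, $S(t-\cdot)B$ is stochastically integrable on $(0,t)$ for each $t$. Then \eqref{eq:B} holds with $m=1$. Indeed, $\one_{(0,1)}S(\cdot)B$ represents an element of $\gamma(\HH,E)$. Compose it with the adjoint of the bounded map $f\mapsto\int\varphi f$ from $\HH$ to $H$, where $\varphi$ is a test function equal to $e^{-\lambda r}$ on $[0,1]$. The result is $(I-e^{-\lambda}S(1))(\lambda-A)^{-1}B\in\gamma(H,E)$, and the first factor is invertible.
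\end{remark}

Put $F=E_{-m-1}$ and $Z=Z_B$. Then
\begin{equation}\label{eq:U}
U(t)=Z(t)+\int_0^tAS(r)Z(t-r)\,dr
\end{equation}
is a continuous $F$-valued process satisfying $U(t)=A\int_0^tU(s)\,ds+Z(t)$. For $x^*\in F^*$ the function $k_{x^*}(r)=B^*S(r)^*x^*$ is $C^1$ on $[0,\infty)$, and integration by parts gives
\begin{equation}\label{eq:weak}
\lb U(t),x^*\rb=W_H^\beta\big(\one_{(0,t)}k_{x^*}(t-\cdot)\big).
\end{equation}
So $U$ is the mild solution of \eqref{sACP} in $F$. We study it in $E$, setting $\|x\|=\infty$ for $x\in F\setminus E$.

By \eqref{eq:weak} and Lemma \ref{lem:equiv}, the solutions for Liouville and classical fBm have equivalent covariances on $C([0,1];F)$. In view of (G1), \emph{all results below hold for both noises, and we may use either one in a proof}.

For large $n$ let $J_n=n^{m+1}(n-A)^{-m-1}$. These operators map $F$ into $E$. On both $E$ and $F$ they are uniformly bounded and converge strongly to the identity. For $x^*\in E^*$ write, when this makes sense,
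$$d_{x^*}(s,t)=\|\lb U(t)-U(s),x^*\rb\|_{L^2(\Omega)},$$
$$\sigma_{x^*}(h)=d_{x^*}(0,h),\qquad\rho_{x^*}(h)=d_{x^*}(1-h,1).$$

\begin{lemma}\label{lem:mono}
Suppose $U(1)\in E$ almost surely. Then $U\in C([0,1];L^2(\Omega;E))$ and $\E\|U(t)\|\lesssim\E\|U(1)\|$. There is $C_0=C_0(\beta)$ such that, for $x^*\in E^*$ and $0\le h\le s\le t\le1$,
\begin{equation}\label{eq:mono}
\sigma_{x^*}(s)\le C_0\sigma_{x^*}(t),\qquad d_{x^*}(s-h,s)\le C_0\,d_{x^*}(t-h,t).
\end{equation}
\end{lemma}

\begin{proof}
For $x^*\in F^*$, \eqref{eq:weak} gives
\begin{equation}\label{eq:d}
\sigma_{x^*}(t)\eqsim\|\one_{(0,t)}k_{x^*}\|_\HH,\qquad
d_{x^*}(t-h,t)\eqsim\|\one_{(0,t)}\Delta_hk_{x^*}\|_\HH .
\end{equation}
For these $x^*$, \eqref{eq:mono} follows from \eqref{eq:restr}. By (G1), $\E\|U(t)\|\le C_0\E\|U(1)\|$ and
$$\sup_t\E\|(I-J_n)U(t)\|\le C_0\E\|(I-J_n)U(1)\|\to0 .$$
Each $J_nU$ is continuous in $L^2(\Omega;E)$, hence so is $U$. For $x^*\in E^*$, apply \eqref{eq:mono} to $x^*\circ J_n\in F^*$ and let $n\to\infty$.
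\end{proof}

Let $\bar\rho_{x^*}$ be the non-decreasing rearrangement of $\rho_{x^*}$ on $[0,\frac12]$. For $0<v\le\frac12$ it satisfies
\begin{equation}\label{eq:rearr}
|\{h\le\tfrac12:\rho_{x^*}(h)<\bar\rho_{x^*}(v)\}|\le v\le|\{h\le\tfrac12:\rho_{x^*}(h)\le\bar\rho_{x^*}(v)\}| .
\end{equation}
Put
$$\II_\delta(\varphi)=\int_0^\delta\frac{\varphi(v)}{v\,\ell(v)}\,dv,\qquad h_n=2^{-2^n}\quad(n\ge0).$$
Since $\int_{h_{n+1}}^{h_n}\frac{dv}{v\ell(v)}\eqsim2^{n/2}$, every non-decreasing $\varphi\ge0$ satisfies
\begin{equation}\label{eq:sum}
\sum_{n>N}2^{n/2}\varphi(h_n)\lesssim\II_{h_N}(\varphi)\lesssim\sum_{n\ge N}2^{n/2}\varphi(h_n).
\end{equation}

\begin{theorem}\label{thm:cont}
Let $S$ be any $C_0$-semigroup and suppose $U(1)\in E$ almost surely. With $D=\mathbb Q\cap[0,1]$,
\begin{equation}\label{eq:sup}
\E\sup_{t\in D}\|U(t)\|\eqsim\E\|U(1)\|+\sup_{\|x^*\|\le1}\II_{1/2}(\bar\rho_{x^*}).
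\end{equation}
Moreover, $U\in C([0,1];E)$ almost surely if and only if
\begin{equation}\label{eq:unif}
\lim_{\delta\downarrow0}\sup_{\|x^*\|\le1}\II_\delta(\bar\rho_{x^*})=0 .
\end{equation}
\end{theorem}

\begin{proof}
We may assume $M:=\E\|U(1)\|>0$. Note that $\rho_{x^*}\lesssim M\|x^*\|$.

\emph{Step 1: the upper bound.} Let $e_n(x^*)$ be the infimum of all $\varepsilon$ for which $(D,d_{x^*})$ has an $\varepsilon$-net with at most $2^{2^n}$ points. For each $t\in[0,1]$, one of the sets $t\pm[0,\frac12]$ lies in $[0,1]$. So, by \eqref{eq:mono} and \eqref{eq:rearr}, every closed $d_{x^*}$-ball in $[0,1]$ of radius $C_0\bar\rho_{x^*}(h_n)$ has measure at least $h_n$. At most $2^{2^n}$ such balls can be disjoint, whence
$$e_n(x^*)\le2C_0\bar\rho_{x^*}(h_n).$$
Also $|d_{x^*}-d_{y^*}|\le d_{x^*-y^*}\le2C_0\sigma_{x^*-y^*}(1)$, so that
$$e_n(y^*)\le e_n(x^*)+2C_0\sigma_{x^*-y^*}(1).$$

Let $K\ni0$ be a countable symmetric norming subset of the unit ball of $E^*$. Apply (G3) to $(\lb U(1),x^*\rb)_{x^*\in K}$. This gives sets $K_n\subseteq K$ with $\#K_n\le2^{2^n}$ and maps $\pi_n:K\to K_n$ such that
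$$\sum_{n\ge0}2^{n/2}\sigma_{x^*-\pi_nx^*}(1)\lesssim M,\qquad x^*\in K .$$
For $y^*\in K_n$ choose an $(e_n(y^*)+2^{-n}M)$-net $D_n(y^*)$ of $(D,d_{y^*})$ with at most $2^{2^n}$ points. Put
$$T_0=\{(0,0)\},\qquad T_{n+1}=\{(s,y^*):y^*\in K_n,\ s\in D_n(y^*)\},$$
so that $\#T_{n+1}\le2^{2^{n+1}}$. Let $d$ be the distance of the Gaussian family $\lb U(t),x^*\rb$ on $D\times K$. Then $d((t,x^*),T_0)\lesssim M$. Passing through the point $(t,\pi_nx^*)$, we find
$$d((t,x^*),T_{n+1})\lesssim\sigma_{x^*-\pi_nx^*}(1)+\bar\rho_{x^*}(h_n)+2^{-n}M .$$
Now (G3) and \eqref{eq:sum} give the upper bound in \eqref{eq:sup}.

\emph{Step 2: the lower bound and the necessity of \eqref{eq:unif}.} Here we use classical fBm. Then $U$ is defined on $[0,2]$, and $U(1+\cdot)-S(\cdot)U(1)$ has the law of $U$. Hence $U\in C([0,2];L^2(\Omega;E))$, and \eqref{eq:mono} holds on $[0,2]$ with the same proof. Let $I=[1,1+h_N]$ and
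$$\eta_N=\E\sup_{t\in I\cap\mathbb Q}\|U(t)-U(1)\| .$$
Then $\eta_N\lesssim\E\sup_D\|U\|$, which we may assume finite. If $U$ has continuous paths in $E$, then $\eta_N\to0$ by dominated convergence.

Fix $\|x^*\|\le1$. By (G3) there are $T_n\subseteq I$ with $\#T_n\le2^{2^n}$ and
\begin{equation}\label{eq:nets}
\sum_{n\ge0}2^{n/2}d_{x^*}(t,T_n)\lesssim\eta_N
\end{equation}
for rational $t\in I$. By continuity of $d_{x^*}$ this holds for all $t\in I$. For $s,t\in I$ we have $\rho_{x^*}(|t-s|)\le C_0d_{x^*}(s,t)$. Thus, for $n\ge N$, \eqref{eq:rearr} gives
$$\big|\{t\in I:C_0d_{x^*}(t,T_n)<\bar\rho_{x^*}(h_{n+2})\}\big|\le2^{2^n}\cdot2h_{n+2}=2h_n^3\le\tfrac12|I| .$$
Averaging \eqref{eq:nets} over $I$ yields $\sum_{n\ge N}2^{n/2}\bar\rho_{x^*}(h_{n+2})\lesssim\eta_N$, and so $\II_{h_{N+2}}(\bar\rho_{x^*})\lesssim\eta_N$. Taking $N=0$ proves the lower bound in \eqref{eq:sup}. Letting $N\to\infty$ proves that \eqref{eq:unif} is necessary.

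\emph{Step 3: the sufficiency of \eqref{eq:unif}.} The process $(I-J_n)U$ solves \eqref{sACP} with $B$ replaced by $(I-J_n)B$. Its functions $\rho$ are the $\rho_{y^*}$ with $y^*=(I-J_n)^*x^*$. For $\|x^*\|\le1$ we have $\|y^*\|\lesssim1$ and $\rho_{y^*}\lesssim\E\|(I-J_n)U(1)\|$. By \eqref{eq:sup}, for $0<\delta<\frac12$,
$$\E\sup_D\|(I-J_n)U\|\lesssim\ell(\delta)\,\E\|(I-J_n)U(1)\|+\sup_{\|x^*\|\le1}\II_\delta(\bar\rho_{x^*}).$$
Under \eqref{eq:unif} the left side tends to $0$. So $(J_nU)$ is a Cauchy sequence in $L^1(\Omega;C([0,1];E))$, and its limit is $U$.
\end{proof}

\begin{theorem}\label{thm:threshold}\
\begin{enumerate}
\item Let $\frac12<\beta<1$, let $S$ be any $C_0$-semigroup on any Banach space $E$, and let $B\in\calL(H,E)$. If \eqref{sACP} has a mild solution in $E$, then it has a continuous version, and
$$\E\|U\|_{C([0,1];E)}\lesssim\E\|U(1)\|+\|B\| .$$
\item Let $0<\beta\le\frac12$. There are Hilbert spaces $H$ and $E$, a bounded $C_0$-semigroup on $E$ and a compact operator $B:H\to E$ such that \eqref{sACP} has a mild solution in $E$, but $\sup_{t\in D}\|U(t)\|=\infty$ almost surely. If $\beta<\frac12$, the operator $B$ can be taken Hilbert--Schmidt.
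\end{enumerate}
\end{theorem}

For $\beta=\frac12$ the operator in (2) cannot be Hilbert--Schmidt, by \cite{DKZ}.

\begin{proof}
(1) For $x^*\in F^*$ put $k=\one_{(0,1)}k_{x^*}$. We have $|1-e^{-ih\xi}|^2|\xi|^{1-2\beta}\le4h^{2\beta-1}$. So \eqref{eq:d}, \eqref{eq:restr} and Plancherel's theorem give
$$\rho_{x^*}(h)\lesssim\|\Delta_hk\|_\HH\lesssim h^{\beta-\frac12}\|k\|_2\lesssim h^{\beta-\frac12}\|B\|\|x^*\|_{E^*}.$$
Using $J_n$, this extends to all $x^*\in E^*$. The same bound then holds for $\bar\rho_{x^*}$, and Theorem \ref{thm:cont} applies.

(2) \emph{The spaces.} Hilbert space has a normalised conditional Schauder basis \cite{Bab}. This basis and its biorthogonal basis cannot both be Bessel sequences, for then they would be Riesz bases. After normalising one which is not, we obtain a normalised Schauder basis $(f_j)_{j\ge1}$ of a Hilbert space $G$ and a unit vector $g\in G$ such that the sequence $c_j=[f_j,g]$ is not in $\ell^2$. Choose $a_j\ge0$ with
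$$\sum_ja_j^2\le1,\qquad\sum_ja_j|c_j|=\infty .$$
Put $\omega_\nu=2\pi2^\nu$ and $\lambda_1=1$. Choose recursively integers $1\le n_1<n_2<\cdots$ so that
$$N_j:=2^{n_j+3}\ge4^j\lambda_j,\qquad\text{and set}\quad\lambda_{j+1}:=2(\lambda_j+\omega_{N_j}).$$
Regard $V_j=\mathbb C^{N_j}$ as a real Hilbert space. Let $u_j=N_j^{-1/2}(1,\dots,1)$ and let $u_j^\perp$ be its orthogonal complement in $V_j$. Form the orthogonal sums
$$H=\bigoplus_jV_j,\qquad E=G\oplus\bigoplus_ju_j^\perp .$$
Embed $V_j=\R u_j\oplus u_j^\perp$ isometrically into $E$ by sending $u_j$ to $f_j$. The spaces $V_j$ then form a Schauder decomposition of $E$. Its coordinate projections $P_j$ and their partial sums are uniformly bounded.

\emph{The semigroup.} For $t\ge0$ let $z_{j\nu}(t)=e^{(-\lambda_j+i\omega_\nu)t}$, and let $S_j(t)$ be the diagonal operator on $V_j$ with entries $z_{j\nu}(t)$, $1\le\nu\le N_j$. Then $\|S_j(t)\|=e^{-\lambda_jt}$ and $\|S_j(t)-I\|\le\frac12\lambda_{j+1}t$. Given $t>0$, let $J\ge1$ be minimal with $\lambda_{J+1}t>1$. Since $\lambda_{j+1}\ge2\lambda_j$,
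$$\sum_{j<J}\|S_j(t)-I\|\le1,\qquad\sum_{j\ge J}\|S_j(t)\|\le2 .$$
Hence $S(t)=\sum_jS_j(t)P_j$ differs from $\sum_{j<J}P_j$ by an operator of norm at most $3\sup_j\|P_j\|$. So $S$ is a bounded semigroup. It is strongly continuous on each $V_j$, and therefore on $E$.

\emph{The noise.} Considering $z_{j\nu}$ as an $\R^2$-valued function and using $\beta\le\frac12$,
$$\|z_{j\nu}\|_\HH^2=\frac1{2\pi}\int_\R\frac{|\xi|^{1-2\beta}\,d\xi}{\lambda_j^2+(\xi-\omega_\nu)^2}\ge\frac{\omega_\nu^{1-2\beta}}{4\pi\lambda_j}.$$
Let $B$ map $V_j\subseteq H$ to $V_j\subseteq E$ diagonally, with entries
$$b_{j\nu}=a_jN_j^{-1/2}\|z_{j\nu}\|_\HH^{-1}.$$
Then $b_{j\nu}^2\le4\pi4^{-j}\omega_\nu^{2\beta-1}$. So $B$ is compact, and it is Hilbert--Schmidt if $\beta<\frac12$. The solutions $U_j$ of the equations in the blocks $V_j$ are independent and centred. By \eqref{eq:restr},
$$\E\|U_j(t)\|^2\lesssim\sum_\nu b_{j\nu}^2\|z_{j\nu}\|_\HH^2=a_j^2 .$$
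As $E$ is a Hilbert space, $\sum_jU_j(t)$ converges in $L^2(\Omega;E)$. Its sum is the mild solution.

\emph{Unboundedness.} The $(j,\nu)$-coordinate of $B^*S(r)^*g$ is $c_jN_j^{-1/2}b_{j\nu}\overline{z_{j\nu}(r)}$. Let $0\le h\le\frac12$. On $(h,h+\frac12)$ we have $\Delta_hz_{j\nu}=(z_{j\nu}(h)-1)z_{j\nu}(\cdot-h)$. Also
$$\|\one_{(0,1/2)}z_{j\nu}\|_\HH\ge(1-e^{-1/2})\|z_{j\nu}\|_\HH,$$
because $\one_{(1/2,\infty)}z_{j\nu}=z_{j\nu}(\frac12)z_{j\nu}(\cdot-\frac12)$. Keep only block $j$, restrict to $(h,h+\frac12)$, and use the Cauchy--Schwarz inequality. This gives
$$\rho_g(h)^2\gtrsim\frac{a_j^2c_j^2}{N_j^2}\sum_{\nu=1}^{N_j}|1-z_{j\nu}(h)|^2
\ge\frac{a_j^2c_j^2}{N_j}\Big(1-\frac{e^{-\lambda_jh}}{N_j}\sum_{\nu=1}^{N_j}\cos\omega_\nu h\Big)^2 .$$
Thus $\rho_g(h)\gtrsim a_j|c_j|N_j^{-1/2}$, unless $h$ lies in the set
$$Q_j=\Big\{h\in[0,1]:\sum_{\nu\le N_j}\cos\omega_\nu h>\tfrac12N_j\Big\}.$$
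By convexity, $e^{x/2}\le\cosh\frac12+x\sinh\frac12$ for $|x|\le1$. No non-trivial combination of the $\omega_\nu$ with coefficients $0,\pm1$ vanishes. Therefore
\begin{align*}
|Q_j|&\le e^{-N_j/4}\int_0^1\prod_{\nu\le N_j}\big(\cosh\tfrac12+\sinh\tfrac12\cos\omega_\nu h\big)\,dh\\
&=e^{-N_j/4}(\cosh\tfrac12)^{N_j}\le e^{-N_j/8}<h_{n_j}.
\end{align*}
By \eqref{eq:rearr}, $2^{n_j/2}\bar\rho_g(h_{n_j})\gtrsim a_j|c_j|$. Hence $\II_{1/2}(\bar\rho_g)=\infty$ by \eqref{eq:sum}. Theorem \ref{thm:cont} and (G1) finish the proof.
\end{proof}

If $E$ has type $p$, $B\in\gamma(H,E)$ and $\beta>1/p$, a mild solution exists by \cite[Theorem 5.1]{BNS}. Part (1) shows that it is continuous. Existence can fail at $\beta=1/p$, a case left open in \cite[Remark 5.3]{BNS}. The Lorentz space obstruction behind this appears in Shahmurov and Shahmurov \cite{SS}, for discrete fractional noise and $p=\frac43$. We record its semigroup form.

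\begin{example}
Let $1<p<2$, $p<q<\infty$ and $\beta=1/p$. The space $E=L^{p,q}(\R)$ has type $p$ by \cite{Cre}. Let $S(t)x=x(\cdot+t)$ and $H=\R$, and let $B$ be given by the vector
$$x=\sum_{j\ge1}(2^j/j)^{1/p}\one_{(2j,\,2j+2^{-j})},\qquad\|x\|^q\eqsim\sum_jj^{-q/p}<\infty .$$
Suppose a mild solution exists. At almost every point of $I_j=(2j-\frac12,2j)$, the value of $U(1)$ is $(2^j/j)^{1/p}$ times an increment of the fBm over an interval of length $2^{-j}$. So the function $\E|U(1)|\in E$ dominates a positive multiple of $\sum_jj^{-1/p}\one_{I_j}$. The latter is not in $E$, a contradiction.
\end{example}

\section{Equations governed by analytic semigroups}

In this section $S$ is analytic and $B$ satisfies \eqref{eq:B}. Then $S(r)B\in\gamma(H,E)$ for all $r>0$. The lower bounds will come from recovering the noise from the solution. Take second differences in $Z=U-A\int_0^\cdot U$ and apply $S(r)$. For $2r\le t\le1$ this gives
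\begin{equation}\label{eq:key}
\Delta_r^2Z_{S(r)B}(t)=S(r)\Delta_r^2U(t)-AS(r)\int_{t-r}^t\Delta_rU(s)\,ds .
\end{equation}

Call $w:(0,1]\to(0,\infty)$ \emph{admissible} if, for some $\varepsilon>0$,
$$(r/s)^{1-\varepsilon}\lesssim w(r)/w(s)\lesssim(r/s)^\varepsilon,\qquad0<r\le s\le1 .$$
Examples are $r^\alpha\ell(r)^a$ with $0<\alpha<1$ and $a\in\R$. Put
$$[u]_{X,w}=\sup_{0<h\le1}\frac{\|\Delta_hu\|_X}{w(h)} .$$
Let $w(r)=r^\alpha$ and let $u$ be continuous with $u(0)=0$. For $X=L^\infty$ this quantity is equivalent to the norm of $C^\alpha([0,1];E)$. For $X=L^\Phi$ it is equivalent to the norm of $B^\alpha_{\Phi,\infty}(0,1;E)$; see \cite[Section 2]{OV}.

\begin{theorem}\label{thm:main}
Let $0<\beta<1$, let $S$ be an analytic $C_0$-semigroup on any Banach space $E$, and let $w$ be admissible. Then
\begin{align*}
\E[U]_{L^\infty,w}&\eqsim\sup_{0<r\le1}\frac{r^\beta}{w(r)}\Big(\|S(r)B\|_{\gamma(H,E)}+\ell(r)\|S(r)B\|_{\calL(H,E)}\Big),\\
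\E[U]_{L^\Phi,w}&\eqsim\sup_{0<r\le1}\frac{r^\beta}{w(r)}\|S(r)B\|_{\gamma(H,E)} .
\end{align*}
In each line, if the supremum is finite, then $U$ has continuous paths in $E$ and the seminorm has finite moments of all orders. Otherwise the seminorm is infinite almost surely.
\end{theorem}

\begin{proof}
The right-hand sides are $\Lambda=\sup_{r\le1}N_X(S(r)B,r)/w(r)$.

\emph{The lower bound.} Let $r\le\frac14$. Since $\|S(r)\|+r\|AS(r)\|\lesssim1$, identity \eqref{eq:key} gives
$$\|\one_{[2r,1]}\Delta_r^2Z_{S(r)B}\|_X\lesssim\|\Delta_rU\|_X\le w(r)[U]_{X,w}.$$
By Lemma \ref{lem:incr}(2), $N_X(S(r)B,r)\lesssim w(r)\,\E[U]_{X,w}$. For $r>\frac14$ use $S(r)=S(r-\frac14)S(\frac14)$.

\emph{The upper bound.} Assume $\Lambda<\infty$. Choose $\phi\in C_c^\infty(2,8)$ with $\sum_{k\in\mathbb Z}\phi(2^kr)=1$ for $r>0$. For $k\ge2$ put
$$r_k=2^{-k},\qquad K_k(r)=\phi(2^kr)S(r),\qquad U_k(t)=\int_0^\infty K_k'(r)Z(t-r)\,dr .$$
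Each $U_k$ is a $C^1$ function from $(-\infty,1]$ to $E$ which vanishes for $t\le0$.

The function $\chi_n=\sum_{k\le n}\phi(2^k\cdot)$ is a dilate of $\chi_0$. It vanishes on $(0,2r_n]$ and equals $1$ on $[4r_n,\infty)$. Its terms with $k\le1$ vanish on $(0,1]$. Hence, by \eqref{eq:U}, for each $t\in[0,1]$,
\begin{equation}\label{eq:decomp}
\sum_{k=2}^nU_k(t)=\int_0^t\big(\chi_n'(r)S(r)+\chi_n(r)AS(r)\big)Z(t-r)\,dr\longrightarrow U(t)\quad\text{in }F.
\end{equation}

The derivatives of $K_k$ have integral zero. So for $i=0,1$,
$$U_k^{(i)}(t)=-\int_{2r_k}^{8r_k}K_k^{(i+1)}(r)\Delta_rZ(t)\,dr .$$
By analyticity, $K_k^{(i+1)}(r)$ is the product of $S(r_k)$ and an operator on $E$ of norm $\lesssim r_k^{-i-1}$. It follows that
\begin{equation}\label{eq:xi}
\|U_k\|_X+r_k\|U_k'\|_X\lesssim\xi_k:=\frac1{r_k}\int_{2r_k}^{8r_k}\|\Delta_rZ_{S(r_k)B}\|_X\,dr .
\end{equation}
By Lemma \ref{lem:incr}(1), $\xi_k/w(r_k)$ has mean $\lesssim\Lambda$ and Lipschitz constant $\lesssim\Lambda/\sqrt k$. Thus (G2) shows that $\xi=\sup_k\xi_k/w(r_k)$ satisfies $\E\xi\lesssim\Lambda$.

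For either choice of $X$ we have $N_{L^\infty}(R,r)\lesssim\ell(r)N_X(R,r)$. Hence \eqref{eq:xi} for $L^\infty$ gives $\E\|U_k\|_\infty\lesssim\Lambda\sqrt k\,w(r_k)$, which is summable. By \eqref{eq:decomp}, $U=\sum_kU_k$ in $C([0,1];E)$ almost surely. Finally, \eqref{eq:xi} and admissibility give
$$\|\Delta_hU\|_X\le\sum_k\min\{2\|U_k\|_X,\,h\|U_k'\|_X\}
\lesssim\xi\sum_k\min\{1,h/r_k\}\,w(r_k)\lesssim\xi\,w(h).$$
So $\E[U]_{X,w}\lesssim\Lambda$. The remaining assertions follow from (G1).
\end{proof}

At $\alpha=0$, analyticity removes the rearrangement from Theorem \ref{thm:cont}. Only the variances $\sigma_{x^*}(h)^2=\E\lb U(h),x^*\rb^2$ remain.

\begin{theorem}\label{thm:zero}
Let $S$ be analytic. Then $U\in C([0,1];E)$ almost surely if and only if $U(1)\in E$ almost surely and
$$\lim_{\delta\downarrow0}\ \sup_{\|x^*\|\le1}\int_0^\delta\frac{\sigma_{x^*}(h)}{h\sqrt{\log(e/h)}}\,dh=0 .$$
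If $U(1)\in E$ almost surely, then \eqref{eq:sup} holds with $\sigma_{x^*}$ in place of $\bar\rho_{x^*}$, and
\begin{equation}\label{eq:littleo}
\lim_{r\downarrow0}r^\beta\|S(r)B\|_{\gamma(H,E)}=0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $M=\E\|U(1)\|<\infty$. By \eqref{eq:key} with $t=1$ and Lemma \ref{lem:incr}(2),
$$r^\beta\|S(r)B\|_\gamma\lesssim\sup_{1-r\le s\le1}\E\|\Delta_rU(s)\|,\qquad r\le\tfrac14 .$$
By Lemma \ref{lem:mono} the right side is $\lesssim M$ and tends to $0$ with $r$. This proves \eqref{eq:littleo}. It also gives $\|A^iS(r)B\|\lesssim Mr^{-\beta-i}$ for $r\le1$ and $i=1,2$.

By \eqref{eq:rearr} and the continuity of $\rho_{x^*}$, there is $h\ge v$ with $\rho_{x^*}(h)\le\bar\rho_{x^*}(v)$. Hence \eqref{eq:mono} gives $\sigma_{x^*}(v)\le C_0^2\bar\rho_{x^*}(v)$.

For the converse let $h\le\frac1{16}$ and $\tau=h^{1/4}\ge2h$. Let $x^*\in F^*$ with $\|x^*\|_{E^*}\le1$, and put $f=\Delta_hk_{x^*}$. By \eqref{eq:d} and \eqref{eq:mono}, $\|\one_{(0,\tau)}f\|_\HH\lesssim\sigma_{x^*}(\tau)$. On $[\tau,1]$ we have $\|f\|+\|f'\|\lesssim Mh\tau^{-3}=M\tau$. By \eqref{eq:C1} and \eqref{eq:d},
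$$\rho_{x^*}(h)\lesssim\sigma_{x^*}(h^{1/4})+Mh^{1/4}.$$
Using $J_n$, this extends to the unit ball of $E^*$. The right side is non-decreasing in $h$ up to a constant, so it also bounds $\bar\rho_{x^*}(h)$. After a change of variable we obtain, for $\delta\le\frac1{16}$,
$$\II_\delta(\sigma_{x^*})\lesssim\II_\delta(\bar\rho_{x^*})\lesssim\II_{\delta^{1/4}}(\sigma_{x^*})+M\delta^{1/4}.$$
Now apply Theorem \ref{thm:cont}.
\end{proof}

For $\theta\ge0$ the semigroup is analytic on $E_\theta=\mathscr D((\lambda-A)^\theta)$, and \eqref{eq:B} holds for $E_\theta$ with a larger $m$. So both theorems apply with $E_\theta$ in place of $E$. This proves \eqref{eq:intro}, and it decides whether $U\in C^\alpha([0,1];E_\theta)$ for all $0\le\alpha<1$ and $\theta\ge0$. Under the hypotheses of \eqref{eq:BNS} we obtain the following.

\begin{corollary}\label{cor:end}
Let $S$ be analytic, $B\in\gamma(H,E)$ and $0\le\theta<\beta$.
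\begin{enumerate}
\item For all $p<\infty$ we have $U\in L^p(\Omega;B^{\beta-\theta}_{\Phi,\infty}(0,1;E_\theta))$. Moreover,
$$\E\sup_{0\le s<t\le1}\frac{\|U(t)-U(s)\|_{E_\theta}}{(t-s)^{\beta-\theta}\,\ell(t-s)}\lesssim\|B\|_{\gamma(H,E)} .$$
\item We have $U\in C^{\beta-\theta}([0,1];E_\theta)$ almost surely if and only if
$$\sup_{0<r\le1}r^\theta\ell(r)\|S(r)B\|_{\calL(H,E_\theta)}<\infty .$$
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} in $E_\theta$ and use $\|S(r)B\|_{\gamma(H,E_\theta)}\lesssim r^{-\theta}\|B\|_{\gamma(H,E)}$.
\end{proof}

The modulus in (1) cannot be improved, even for self-adjoint $A$ and scalar noise.

\begin{example}
Let $w$ be admissible with $w(r)=o(r^{\beta-\theta}\ell(r))$ as $r\downarrow0$. Choose $r_n\downarrow0$ such that $r_n^{\beta-\theta}\ell(r_n)/(nw(r_n))\to\infty$. On $E=\ell^2$ let $Ae_n=-e_n/r_n$. Take $H=\R$ and let $B$ be given by the vector $(1/n)_{n\ge1}$. Then $\|S(r_n)B\|_{\calL(H,E_\theta)}\gtrsim r_n^{-\theta}/n$. By Theorem \ref{thm:main}, almost surely no multiple of $w$ is a modulus of continuity for $U$ in $E_\theta$.
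\end{example}

\section{An example}

Let $\OO\subseteq\R^d$ be a bounded $C^2$-domain. We return to the equation of \cite[Section 6]{BNS},
$$\frac{\partial u}{\partial t}=\sum_{i,j=1}^da_{ij}\partial_i\partial_ju+\sum_{j=1}^db_j\partial_ju+cu+\frac{\partial W^\beta}{\partial t\,\partial x},\qquad u(0,\cdot)=0,$$
with Dirichlet boundary conditions. The noise is white in space and fractional of order $\beta$ in time. The matrix $(a_{ij})$ is uniformly elliptic and H\"older continuous on $\overline\OO$, and $b_j,c\in L^\infty(\OO)$.

For $1<p<\infty$ the elliptic operator, with domain $W^{2,p}\cap W_0^{1,p}$, generates an analytic semigroup $S$ on $L^p(\OO)$, and these semigroups are consistent \cite[Chapter 3]{Lun}. Finitely many applications of the Gagliardo--Nirenberg inequality give
$$\|S(r)\|_{\calL(L^2,L^p)}\lesssim r^{-\frac d4+\frac d{2p}},\qquad0<r\le1,\quad2\le p\le\infty .$$
Fix $2\le p<\infty$ and take $H=L^2(\OO)$ and $E=L^p(\OO)$. Since $\gamma(H,L^p)\simeq L^p(\OO;H)$, we have $\|R\|_{\gamma(H,E)}\lesssim\|R\|_{\calL(H,L^\infty)}$. So the identity operator $B$ of $H$ satisfies \eqref{eq:B} with $m>\frac d4$. Writing $S(r)=S(r/2)S(r/2)$, we obtain
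\begin{equation}\label{eq:heat}
\|S(r)\|_{\gamma(H,E_\theta)}\lesssim r^{-\theta-\frac d4},\qquad
\|S(r)\|_{\calL(H,E_\theta)}\lesssim r^{-\theta-\frac d4+\frac d{2p}} .
\end{equation}

\begin{theorem}
Let $2\le p<\infty$, $0\le\alpha<1$ and $0\le\theta\le1$. Then $U\in C^\alpha([0,1];(L^p(\OO))_\theta)$ almost surely if and only if
$$\alpha+\theta\le\beta-\frac d4\qquad\text{and}\qquad\theta<\beta-\frac d4 .$$
In that case the norm has finite moments of all orders. If $\theta\ge\beta-\frac d4$, then almost surely $U(1)\notin(L^p(\OO))_\theta$. In particular, an $L^p$-valued solution exists if and only if $\beta>\frac d4$.
\end{theorem}

\begin{proof}
For sufficiency we may take $\alpha=\beta-\frac d4-\theta>0$. The factor $r^{d/2p}$ in \eqref{eq:heat} absorbs $\ell(r)$, so the right side of \eqref{eq:intro} is finite.

Next suppose that one of the following holds with positive probability, hence almost surely:
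\begin{itemize}
\item $U\in C^\alpha([0,1];E_\theta)$, where $\alpha>0$ and $\alpha+\theta>\beta-\frac d4$;
\item $U(1)\in E_\theta$, where $\theta\ge\beta-\frac d4$.
\end{itemize}
By \eqref{eq:intro} or \eqref{eq:littleo} respectively, $\|S(r)\|_{\gamma(H,E_\theta)}=o(r^{-\theta-d/4})$. Then
$$\|AS(r)\|_{\gamma(H,E)}\lesssim r^{\theta-1}\|S(r/2)\|_{\gamma(H,E_\theta)}=o(r^{-1-d/4}).$$
Integration gives $\|S(r)\|_{\gamma(H,E)}=o(r^{-d/4})$. Since $E\hookrightarrow H$, the Hilbert--Schmidt norm of $S(r)$ on $H$ is $o(r^{-d/4})$.

This is impossible. Fix $L>0$. For small $r$, the domain $\OO$ carries $\gtrsim(L\sqrt r)^{-d}$ disjointly supported translates $f_i$ of a fixed bump function, dilated to scale $L\sqrt r$ and normalised in $L^2$. They satisfy
$$\|S(r)f_i-f_i\|_2\lesssim r\|Af_i\|_2\lesssim L^{-2}.$$
For a large fixed $L$ we get $\|S(r)f_i\|_2\ge\frac12$ for all $i$. So the Hilbert--Schmidt norm of $S(r)$ is $\gtrsim r^{-d/4}$.
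\end{proof}

\end{document}
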